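\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}

\title[Gradient estimates without conditions at infinity]{Gradient estimates for scalar curvature without conditions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Green's function $u$ of a three-manifold gives a function $b=1/u$ that, on $\RR^3$, is the distance to the pole. Colding and Minicozzi proved that nonnegative scalar curvature forces $|\nabla b|\le 1$ on average over each level set, assuming that $u$ and $|\nabla u|$ decay at infinity and that the topology is simple. We prove a sharp estimate with none of these assumptions, and for the $p$-Laplacian for every $1<p<3$. The Euclidean bound is multiplied by the number of nonparabolic ends plus the number of handles, and equality characterizes $\RR^3$. For the Laplacian, we show that this factor is optimal and that no higher moment of $|\nabla b|$ has a universal bound. We also find the best constant in the associated bound for the average of the scalar curvature.
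\end{abstract}

\maketitle

\section{Introduction}

In dimension three, scalar curvature controls averages of the gradient of a harmonic function over its level sets. The known sharp estimates of this kind require information about the function or the metric at infinity. We will show that completeness is enough.

Throughout, $M^3$ is connected, complete and without boundary, and $S$ is its scalar curvature. Suppose that $M$ has a minimal positive Green's function $u$, with $\Delta u=-4\pi\delta_o$. Set $b=u^{-1}$ and
\begin{equation}\label{e:Abeta}
A_\beta(r)=r^{-2}\int_{b=r}|\nabla b|^{1+\beta}\,.
\end{equation}
When the level sets are compact, $A_0=4\pi$, so that $A_1/4\pi$ is an average of $|\nabla b|$.

If $\Ric\ge0$, then $|\nabla b|$ is bounded by Cheng--Yau, \cite{ChY}, and $|\nabla b|\le1$ by Colding, \cite{C}. For $S\ge0$, Colding--Minicozzi, \cite{CM}, proved that $A_1\le4\pi$ if $M$ has one end, its first Betti number is zero, and both $u$ and $|\nabla u|$ tend to zero at infinity. Munteanu--Wang, \cite{MW1}, had obtained this earlier when the Ricci curvature is asymptotically nonnegative.

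We work with the $p$-Laplacian for any $1<p<3$. Put $a=\frac{3-p}{p-1}$ and assume that $M$ has a minimal positive $p$-Green's function $u$. Normalize it to be asymptotic to $d^{-a}$ at the pole $o$, where $d$ is the distance to $o$; see Appendix \ref{s:app}. Set $b=u^{-1/a}$ and define $A_\beta$ by \eqref{e:Abeta}. The level sets may be noncompact or singular, and the integral is taken over the part where $\nabla b\ne0$.

Two numbers enter the estimate. Let $D\subset M$ be a compact smooth domain. A component $E$ of $M\setminus D$ is \emph{parabolic} if there are compactly supported Lipschitz functions $f$ on $\overline E$, equal to one on $\partial E$, with $\int_E|\nabla f|^p$ arbitrarily small. In particular, bounded components are parabolic.
\begin{itemize}
\item The \emph{number of nonparabolic ends} $N$ is the supremum over $D$ of the number of nonparabolic components of $M\setminus D$.
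\item The \emph{number of handles} $m$ is the supremum of the number of disjoint embedded two-sided spheres and projective planes whose union has connected complement.
\end{itemize}
Thus $N$ is at most the number of ends and $m$ is at most the first Betti number. We assume that $N+m$ is finite, since the bounds below are otherwise empty.

\begin{Thm}\label{t:main}
If $1<p<3$ and $S\ge0$, then for every $r>0$
\[
A_1(r)\le 4\pi\,(N+m)\,.
\]
Equality holds for some $r$ if and only if $M$ is isometric to $\RR^3$.
\end{Thm}

In particular, $A_1\le4\pi$ whenever $M$ has no handles and one nonparabolic end. There may be infinitely many other ends, the first Betti number may be infinite, and neither $u$ nor $|\nabla u|$ needs to decay.

The theorem comes with a lower bound for the gap. Let $H$ be the mean curvature of the level sets, $\mathring{\II}$ their trace-free second fundamental form, and $\nabla^T$ the tangential gradient. Set
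\begin{equation}\label{e:W}
W=\tfrac12\,S+\tfrac12\,|\mathring{\II}|^2+\big|\nabla^T\log|\nabla u|\big|^2\,.
\end{equation}

\begin{Pro}\label{p:gap}
If $1<p<3$ and $S\ge0$, then $4\pi(N+m)-A_1(r)$ is at least
\[
\frac{3-p}{2}\int_{\nabla b\ne0}\min\Big\{\frac br,\frac{r^a}{b^a}\Big\}
\left(W+\frac{2a+1}{4}\Big(H-\frac{2|\nabla b|}{b}\Big)^2\right)\frac{|\nabla b|}{b}\,.
\]
\end{Pro}

The same method gives the best constant in the Cohn-Vossen type bound of \cite{CM}, where the constant was $48\pi$.

\begin{Cor}\label{c:S}
If $p=2$ and $S\ge0$, then for every $r>0$
\[
r^{-1}\int_0^r\int_{b=s}S\le\frac{32\pi}{3}\,(N+m)\,.
\]
The constant $32\pi/3$ cannot be lowered, even for metrics on $\RR^3$.
\end{Cor}

For $p=2$ we always have $A_0\le 4\pi$, by approximation with Dirichlet Green's functions. So if $N+m=1$, then H\"older's inequality gives $A_\beta\le4\pi$ for $0\le\beta\le1$. The next theorem shows that neither this range nor the factor $N+m$ can be improved. We prove it only for the Laplacian.

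\begin{Thm}\label{t:sharp}
Let $p=2$.
\begin{enumerate}
\item Given $N\ge1$, $m\ge0$ and $\delta>0$, there is a complete scalar flat $M$ with $N$ ends, all nonparabolic, and $m$ handles, so that $A_1(r)>4\pi(N+m)-\delta$ for some $r$.
\item Given $\beta>1$ and $C>0$, there is a complete metric on $\RR^3$ with $S\ge0$ and $u,|\nabla u|\to0$ at infinity, so that $A_\beta(r)>C$ for all large $r$.
\end{enumerate}
\end{Thm}

By (2), there is no universal pointwise bound for $|\nabla b|$ when $S\ge0$.

\vskip2mm
The level set method used here goes back to Stern, \cite{St}, and, for Green's functions, to Munteanu--Wang, \cite{MW1}, and Agostiniani--Mazzieri--Oronzio, \cite{AMO}. Chan--Chu--Lee--Tsang, \cite{CCLT}, extended the monotonicity to proper $p$-Green's functions and obtained comparison results with a lower Ricci bound. See \cite{AMMO,Mi,XYZ} for the asymptotically flat case, including monotone quantities modeled on Schwarzschild. Oronzio, \cite{O}, and Chen--Fu, \cite{CF}, extended \cite{CM} to manifolds with boundary, still assuming decay, and Yan--Zhu, \cite{YaZ}, gave topological applications.

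Two recent papers dispense with decay in related problems. Munteanu--Wang, \cite{MW2}, use $\mu$-bubbles to prove parabolicity when $S\ge1$ and the number of ends and the first Betti number are finite. You--Zhang, \cite{YoZ}, combine the growth argument of \cite{CM} for Dirichlet Green's functions with Hadamard's variational formula to solve two topological problems. Their argument is the closest to Theorem \ref{t:main} that we know, and it can be adapted to the case where $p=2$, there is one end, and the first Betti number is zero. However, Hadamard's formula controls the $p$-th power of the gradient on the boundary, which is not enough when $p<2$. Moreover, Dirichlet conditions create extra components of the level sets in parabolic ends.

We instead approximate $u$ by solutions of an equation with a drift that becomes very large far from the pole. The drift makes the boundary terms negligible, and this allows us to impose zero flux in the parabolic ends. Drifts of this type come from the spacetime harmonic functions of Hirsch--Kazaras--Khuri, \cite{HKK}, who also adjust boundary constants to control the topology of level sets. Letting the drift blow up follows Hirsch--Kazaras--Khuri--Zhang, \cite{HKKZ}, and Gromov's $\mu$-bubbles, \cite{G}.

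\section{Approximating the Green's function}

This section constructs the approximations and does not use any curvature assumption. Fix $T$ so large that $B=\{u\ge T\}\cup\{o\}$ is a smooth ball with $\nabla u\ne0$ on $\partial B$. Let $D$ be a compact connected smooth domain with $B$ in its interior, and let $\Omega$ be the closure of $D\setminus B$, with outward normal $\nn$. Given a smooth function $k>0$ and $\eps\in(0,1]$, consider the equation
\begin{equation}\label{e:pde}
\dv\big(G^{p-2}\,\nabla v\big)=\frac{p+1}{2}\,k\,G^{p-3}\,|\nabla v|^2\,,\qquad G=\sqrt{|\nabla v|^2+\eps^2}\,,
\end{equation}
on $\Omega$. We require that $v=T$ on $\partial B$ and that, for each component $E$ of $M\setminus D$,
\begin{equation}\label{e:bc}
\begin{cases}
v=0\text{ on }\partial E &\text{if $E$ is nonparabolic,}\\
v\text{ is constant on }\partial E\text{ and }\int_{\partial E}G^{p-2}\,\partial_\nn v=0&\text{if $E$ is parabolic.}
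\end{cases}
\end{equation}
Extend $v$ continuously to $M$ by constants on $B$ and on each $E$. Below, $D$ and $k$ will depend on a large parameter $R$. Constants $C_R$ may depend on $R$ but not on $\eps$.

\begin{Pro}\label{p:approx}
For each large $R$ we can choose $D$ and $k$, with $|\nabla k|\le k^2/4$, so that for all sufficiently small $\eps$ (depending on $R$) there is a solution $v\in C^\infty(\Omega)$ with the following properties.
\begin{enumerate}
\item[(A)] $0\le v\le T$ and $|\nabla v|\le C_R$.
\item[(B)] For almost every $t\in(0,T)$, the set $\{v=t\}$ is a closed regular level set with Euler characteristic at most $2(N+m)$.
\item[(C)] There are $\delta_R\to0$ as $R\to\infty$ so that
\[
\int_\Omega k^{4-p}\,|\nabla v|^{p-1}+\int_{\partial D}\big(|H_{\partial D}|+k+|\nabla v|\big)\,|\nabla v|\le\delta_R\,.
\]
\item[(D)] As $R\to\infty$, $D$ exhausts $M$ and $k\to0$ in $C^1$ on compact sets. Moreover, $v\to u$ in $C^1$ on compact subsets of $\{u\le T\}$ and in $C^2$ on compact subsets of $\{u<T,\ \nabla u\ne0\}$.
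\end{enumerate}
\end{Pro}

\subsection{Existence and the topology of the level sets}

\begin{Lem}\label{l:exist}
For any $D$, $k$ and $\eps$, there is a smooth solution. It satisfies $0\le v\le T$ and (B), and $|\nabla v|$ has a bound independent of $\eps$.
\end{Lem}

\begin{proof}
Replace the right side $F$ of \eqref{e:pde} by $\min\{F,n\}$ for a large $n$. Consider the closed affine subspace of $W^{1,p}(\Omega)$ of functions that are $T$ on $\partial B$, zero on each nonparabolic $\partial E$, and constant on each parabolic $\partial E$. The principal part of the equation is strictly monotone and coercive on this space and the lower order term is bounded. The Leray--Lions theorem, \cite{LL}, therefore gives a weak solution $v$. The zero flux condition is its natural boundary condition. Since the right side is bounded and the boundary values are locally constant, $v$ is bounded. It is then $C^{1,\alpha}$ up to the boundary by (E) in Appendix \ref{s:app}, and $C^{2,\alpha}$ by Schauder theory. As $F\le C|\nabla v|$, the function $v$ solves a linear elliptic equation with bounded coefficients and no zero order term. Hence the strong maximum principle and Hopf's lemma apply.

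We claim that for $t\ge0$ every component $U$ of $\{v>t\}\subset M$ contains $B$. Suppose not. Then $U$ is disjoint from $B$ and from the closures of the nonparabolic components. The maximum of $v$ on $U$ is attained, since $v$ is constant on each $E$. The set where it is attained is open at interior points of $\Omega$, by the strong maximum principle. If it meets a parabolic $\overline E$, then it contains $\overline E$. By Hopf's lemma, along each component of $\partial E$ either $\partial_\nn v>0$ or $v$ is constant nearby. The flux condition excludes the first alternative. Thus $v$ is constant on $U$, so $U$ is open and closed in $M$, which is impossible.

In the same way, for $t\le T$, every component of $\{v<t\}$ contains a nonparabolic $E$. Taking $t=T$ in the first statement and $t=0$ in the second gives $0\le v\le T$. Now $F\le C\,k\,|\nabla v|^{p-1}$, so (E) bounds $|\nabla v|$ independently of $n$ and $\eps$. For large $n$ the truncation has no effect, and $v$ is smooth.

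By Sard's theorem, almost every $t\in(0,T)$ is a regular value that is not a boundary value. For such $t$, the set $\{v>t\}$ is connected and $\{v<t\}$ has at most $N$ components. For each of these, select one component of $\{v=t\}$ in its boundary. The union of the unselected components of $\{v=t\}$ has connected complement, so at most $m$ of them are spheres or projective planes. Hence at most $N+m$ components of $\{v=t\}$ have positive Euler characteristic, giving (B).
\end{proof}

\subsection{The choice of drift}

Since $M$ is complete, there is a smooth proper function $\rho\ge0$ with $|\nabla\rho|\le1$. Fix a smooth function $\zeta$ on $\RR$ with $0\le\zeta'\le1$ that vanishes on $(-\infty,0]$ and tends to infinity at $+\infty$. Given $R$, choose $D$ with $\{\rho\le R+2\}$ in its interior. For $L\ge1$, set
\[
k=\frac{4}{\zeta(R-\rho)+4/L}\,.
\]
Then $|\nabla k|\le k^2/4$, $k\le L$, and $k=L$ on $\{\rho\ge R\}$. As $R\to\infty$, we have $k\to0$ in $C^1$ on compact sets, uniformly in $L$. In particular, by (E), $|\nabla v|$ is bounded on $\partial B$ independently of $L$, $\eps$ and large $R$.

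\begin{Lem}\label{l:small}
We can choose $L=L(R)$ so that (C) holds for all sufficiently small $\eps$.
\end{Lem}

\begin{proof}
The Lipschitz function
\[
\eta=k^{3-p}\,\exp\Big(\tfrac L2\,\min\{(\rho-R)_+,1\}\Big)
\]
is constant on $\{\rho\ge R+1\}$. Its two factors vary on disjoint sets, so $|\nabla\eta|\le k\eta/2$. Multiply \eqref{e:pde} by $\eta$ and integrate by parts. The boundary term on $\partial E$ vanishes if $E$ is parabolic. It is nonpositive otherwise, since then $\partial_\nn v\le0$. Using $p+1\ge2$, we get
\[
\int_\Omega\eta\,k\,\Big(G^{p-3}|\nabla v|^2-\tfrac12\,G^{p-2}|\nabla v|\Big)\le C\,\sup_Bk^{3-p}\,,
\]
where $C$ does not depend on $R$, $L$ or $\eps$. Since $|\nabla v|$ is bounded independently of $\eps$, the expression in parentheses differs from $\frac12|\nabla v|^{p-1}$ by a quantity that tends to zero uniformly with $\eps$. Therefore, if $\eps$ is small depending on $R$ and $L$, then
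\begin{equation}\label{e:weighted}
\int_\Omega\eta\,k\,|\nabla v|^{p-1}\le C\,\sup_Bk^{3-p}\,.
\end{equation}
The right side tends to zero as $R\to\infty$, uniformly in $L$. This takes care of the first term in (C).

For the second term, fix $R$ and $D$, take $L$ large, and pass to the metric $\tilde g=L^2g$. Equation \eqref{e:pde} keeps its form, with $k/L\le1$ in place of $k$ and $\eps/L$ in place of $\eps$. By (E), $v$ is bounded in $C^{1,\alpha}$ on unit half-balls of $\tilde g$ centered on $\partial D$, with $\alpha$ and the bound independent of $L$ and $\eps$. Also, \eqref{e:weighted} gives
\[
\int_{\Omega\cap\{\rho\ge R+1\}}|\nabla v|_{\tilde g}^{p-1}\,d\!\Vol_{\tilde g}\le C\,e^{-L/2}\,.
\]
If $|\nabla v|_{\tilde g}=\mu$ at a point of $\partial D$, then $|\nabla v|_{\tilde g}\ge\mu/2$ on a half-ball of radius $c\,\mu^{1/\alpha}$. Hence $\mu^{p-1+3/\alpha}\le C\,e^{-L/2}$. In the original metric, this says that $\sup_{\partial D}|\nabla v|\le C\,L\,e^{-cL}$, with $c,C>0$ independent of $L$ and $\eps$. Since $k=L$ on $\partial D$, the second term in (C) is at most $1/R$ once $L$ is large.
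\end{proof}

\begin{proof}[Proof of Proposition \ref{p:approx}]
Only the convergence of $v$ remains. Multiplying \eqref{e:pde} by $v\ge0$ and using \eqref{e:bc} gives
\[
\int_\Omega G^{p-2}|\nabla v|^2\le T\int_{\partial B}G^{p-2}|\nabla v|\le C\,.
\]
Take $\eps\le1/R$ so small that $\eps^p\Vol(D)\le1$. Then $\nabla v$ is bounded in $L^p(M\setminus B)$. By (E), any sequence $R\to\infty$ has a subsequence along which $v$ converges in $C^1$ on compact subsets of $\{u\le T\}$. The limit $v_\infty$ is $p$-harmonic and equals $T$ on $\partial B$, and $\nabla v\to\nabla v_\infty$ weakly in $L^p$.

Let $w$ be either $u$ or $v_\infty$, and let $P_i$ be the compactly supported functions in (G3) of Appendix \ref{s:app}. We have
\[
\int_{M\setminus B}|\nabla w|^{p-2}\,\langle\nabla w,\nabla(v-P_i)\rangle=0\,.
\]
Indeed, $v-P_i$ vanishes on $\partial B$, and the constant value of $v$ on each parabolic $E$ can be cut off with arbitrarily small $p$-energy. Let $i\to\infty$ and then $R\to\infty$. Subtracting the two resulting identities gives
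\[
\int_{M\setminus B}\big\langle|\nabla v_\infty|^{p-2}\nabla v_\infty-|\nabla u|^{p-2}\nabla u\,,\,\nabla v_\infty-\nabla u\big\rangle=0\,,
\]
so $v_\infty=u$. Finally, where $\nabla u\ne0$, Schauder estimates improve the convergence to $C^2$.
\end{proof}

\section{The integral inequality}

Both Proposition \ref{p:gap} and Corollary \ref{c:S} will follow from one inequality with two free weights. Given functions $\varphi$ and $\psi$ of $t$, define the quadratic form
\begin{equation}\label{e:Q}
Q_t(x,z)=\frac{2a+1}{4}\,\varphi(t)\,x^2+\big(\varphi'(t)+a\,\psi(t)\big)\,x\,z+\psi'(t)\,z^2\,.
\end{equation}

\begin{Pro}\label{p:int}
Suppose that $S\ge0$. Let $\varphi\ge0$ and $\psi$ be continuous and piecewise $C^1$ on $(0,\infty)$. Assume that $Q_t\ge0$ wherever it is defined and that $t\,\varphi(t)+t^2\,|\psi(t)|\to0$ as $t\to\infty$. Then
\[
\int_{\nabla u\ne0}\Big(\varphi(u)\,W+Q_u(H,|\nabla u|)\Big)\,|\nabla u|\le4\pi\,(N+m)\int_0^\infty\varphi\,.
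\]
\end{Pro}

We first work with the solutions $v$ from Proposition \ref{p:approx}. Until the final step, $\varphi$ and $\psi$ are continuous and piecewise $C^1$ on $[0,T]$, and for some $\theta>0$
\begin{equation}\label{e:strict}
\varphi\ge\theta\,,\qquad Q_t(x,z)\ge\theta\,(x^2+z^2)\,.
\end{equation}

\subsection{The divergence identity}

On the set where $z=|\nabla v|$ is positive, put
\[
\nu=\frac{\nabla v}{z}\,,\qquad H=-\dv\nu\,,\qquad\sigma=\frac{\Hess_v(\nu,\nu)}{z}\,,\qquad\omega=\frac zG\in(0,1)\,.
\]
Let $K$ be the Gauss curvature of the level sets of $v$, and define $W$ by \eqref{e:W} with $v$ in place of $u$. Since $\Delta v=z\,(\sigma-H)$, equation \eqref{e:pde} becomes
\begin{equation}\label{e:sigma}
\big(1+(p-2)\,\omega^2\big)\,\sigma=H+\frac{p+1}{2}\,k\,\omega\,.
\end{equation}
The coefficient of $\sigma$ lies between $1$ and $p-1$, so it is bounded away from $0$ and from $2$. Define the vector field
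\[
V=\varphi(v)\,\big(\nabla z-(\Delta v)\,\nu+k\,\nabla v\big)+\psi(v)\,z\,\nabla v\,.
\]
Its normal component is
\begin{equation}\label{e:Vnu}
\langle V,\nu\rangle=\varphi\,z\,(H+k)+\psi\,z^2\,.
\end{equation}

\begin{Lem}\label{l:div}
Almost everywhere on $\{z>0\}$ we have $\dv V=z\,\big(\varphi\,(W-K)+P\big)$, where
\[
P=\varphi\,\Big(\sigma\,(H+k)-\frac{H^2}{4}-k\,H+\partial_\nu k\Big)+\varphi'\,z\,(H+k)+\psi\,z\,(2\sigma-H)+\psi'\,z^2\,.
\]
\end{Lem}

\begin{proof}
The Bochner formula gives
\[
\Delta z=z\,\big(|\II|^2+|\nabla^T\log z|^2+\Ric(\nu,\nu)\big)+\partial_\nu\Delta v\,,
\]
while $\dv((\Delta v)\,\nu)=\partial_\nu\Delta v-z\,H\,(\sigma-H)$. The Gauss equation is
\begin{equation}\label{e:gauss}
\tfrac12\,S-K=\Ric(\nu,\nu)+\tfrac12\,|\mathring{\II}|^2-\tfrac14\,H^2\,.
\end{equation}
Combining these, we get
\[
\dv\big(\nabla z-(\Delta v)\,\nu\big)=z\,\big(W-K-\tfrac14H^2+\sigma H\big)\,.
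\]
In addition, $\dv(k\nabla v)=z\,(\partial_\nu k+k\,(\sigma-H))$ and $\dv(z\nabla v)=z^2\,(2\sigma-H)$. The lemma follows from the product rule.
\end{proof}

Using \eqref{e:sigma} to eliminate $\sigma$, we regard $P$ as a quadratic polynomial in $H$. By (A), its coefficients are bounded by $C_R$. Its leading coefficient is
\[
\varphi\,\Big(\frac{1}{1+(p-2)\,\omega^2}-\frac14\Big)\ge\frac\varphi4+c
\]
for a fixed $c>0$. Since $W-K\ge\Ric(\nu,\nu)-H^2/4$ by \eqref{e:gauss}, it follows that
\begin{equation}\label{e:below}
P\ge-C_R\qquad\text{and}\qquad\dv V\ge-C_R\,.
\end{equation}

\subsection{Integrating across the critical set}

\begin{Lem}\label{l:stokes}
If $S\ge0$, then, with $C$ independent of $R$ and $\eps$,
\[
\int_{z>0}z\,(\varphi\,W+P)\le4\pi\,(N+m)\int_0^T\varphi+\int_{\partial B}\big(\varphi\,z\,(H+k)+\psi\,z^2\big)+C\,\delta_R\,.
\]
\end{Lem}

\begin{proof}
Let $\xi$ be the function that is $0$ on $[0,\delta]$, is $1$ on $[2\delta,\infty)$, and is linear in between. By \eqref{e:Vnu},
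\[
\langle V,\nabla z\rangle=\varphi\,|\nabla^Tz|^2+z^2\,\sigma\,\big(\varphi\,(H+k)+\psi\,z\big)\ge-C_R\,z^2\,,
\]
because the coefficient of $z^2$ is a quadratic polynomial in $H$ with leading coefficient at least $\theta/2$. Thus $\xi'(z)\langle V,\nabla z\rangle\ge-C_R\,\delta$, and the divergence theorem gives
\[
\int_\Omega\xi(z)\,\dv V\le\int_{\partial\Omega}\xi(z)\,\langle V,\nn\rangle+C_R\,\delta\,.
\]
Since $v$ is locally constant on $\partial\Omega$, at boundary points where $z>0$ we have $\nn=\pm\nu$ and $|H|=|H_{\partial\Omega}|$. On $\partial B$, we have $\nn=\nu$. By \eqref{e:Vnu} and (C), the contribution of $\partial D$ is at most $C\delta_R$. Let $\delta\to0$. By \eqref{e:below} and Fatou's lemma, $\dv V$ is integrable on $\{z>0\}$ and
\[
\int_{z>0}\dv V\le\int_{\partial B}\big(\varphi\,z\,(H+k)+\psi\,z^2\big)+C\,\delta_R\,.
\]
For almost every $t$, Lemma \ref{l:div}, (B) and the Gauss--Bonnet theorem give
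\[
\int_{v=t}(\varphi\,W+P)\le\int_{v=t}\frac{\dv V}{z}+4\pi\,(N+m)\,\varphi(t)\,.
\]
Since $\varphi W+P$ is bounded below, we can integrate in $t$ and apply the coarea formula.
\end{proof}

\subsection{Removing the drift}

The coefficient $\frac{p+1}{2}$ in \eqref{e:pde} was chosen to complete a square in the next lemma.

\begin{Lem}\label{l:neg}
If $\eps$ is small depending on $R$, then, with $C$ independent of $R$ and $\eps$,
\[
z\,P\ge-C\,k^{4-p}\,z^{p-1}-C_R\,\sqrt\eps\,.
\]
\end{Lem}

\begin{proof}
Set $Y=H+k$, and let $P_1$ be the value of $P$ when $\omega$ is replaced by $1$ in \eqref{e:sigma}. Since $\frac{2}{p-1}=a+1$ and $\frac{p+1}{p-1}=a+2$, this replacement gives $2\sigma=(a+1)\,Y+k$ and $2\sigma-H=a\,Y+2k$. Substituting, we find that
\begin{equation}\label{e:P1}
P_1=Q_v(Y,z)+\varphi\,\Big(\frac34\,k^2+\partial_\nu k\Big)+2\,\psi\,k\,z\,.
\end{equation}
The middle term is nonnegative because $|\nabla k|\le k^2/4$. For the last term, either $2|\psi|\,k\,z\le\theta z^2$, or $z\le Ck$ and so $k\,z\le C\,k^{4-p}z^{p-2}$. Therefore \eqref{e:strict} gives
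\[
P_1\ge\theta\,Y^2-C\,k^{4-p}\,z^{p-2}\,.
\]
If $z^2\ge\eps$, then $1-\omega\le1-\omega^2\le\eps$, so $|P-P_1|\le C_R\,\eps\,(1+Y^2)$. The claim follows in this case once $C_R\,\eps\le\theta$. If $z^2<\eps$, it follows from \eqref{e:below}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:int}]
Continue to assume \eqref{e:strict}, and let $R\to\infty$ with $\eps=\eps(R)$ sufficiently small. By Lemma \ref{l:neg}, (C) and $W\ge0$, the integral of the negative part of $z\,(\varphi W+P)$ tends to zero. By (D) and \eqref{e:P1}, this function converges almost everywhere on $\{u<T,\ \nabla u\ne0\}$ to the integrand in the proposition. On $\partial B$, $H$ is the mean curvature of a fixed surface, $z\to|\nabla u|$ and $k\to0$. Lemma \ref{l:stokes} and Fatou's lemma now give
\begin{multline}\label{e:finiteT}
\int_{u<T,\ \nabla u\ne0}\Big(\varphi(u)\,W+Q_u(H,|\nabla u|)\Big)\,|\nabla u|\\
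\le4\pi\,(N+m)\int_0^T\varphi+\int_{u=T}\big(\varphi(T)\,H\,|\nabla u|+\psi(T)\,|\nabla u|^2\big)\,.
\end{multline}

For small $\lambda>0$, the pair $(1,\lambda t)$ satisfies \eqref{e:strict} on $[0,T]$. Adding a multiple of this pair and letting the multiple go to zero shows that \eqref{e:finiteT} needs only $\varphi\ge0$ and $Q_t\ge0$. For weights as in the proposition, apply this to $\varphi(t+s)$ and $\psi(t+s)$, and let $s\downarrow0$ using Fatou's lemma. Finally, let $T\to\infty$. The boundary term tends to zero by \eqref{e:pole}.
\end{proof}

\section{The main theorems}

It remains to choose the weights. In each case $Q_t$ will be a perfect square.

\subsection{The gradient estimate}

\begin{proof}[Proof of Proposition \ref{p:gap}]
Let $t_0=r^{-a}$ and define
\[
(\varphi,\psi)=
\begin{cases}
\Big(1\,,\ -\dfrac{2a+1}{a^2\,t}\Big)&\text{for }t\le t_0\,,\\[3mm]
\Big(\dfrac{t_0}{t}\Big)^{1+\frac1a}\,\Big(1\,,\ -\dfrac1{a\,t}\Big)&\text{for }t>t_0\,.
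\end{cases}
\]
On both intervals, $\varphi'+a\psi=-\frac{2a+1}{at}\,\varphi$ and $\psi'=\frac{2a+1}{a^2t^2}\,\varphi$, so that
\[
Q_t(x,z)=\frac{2a+1}{4}\,\varphi\,\Big(x-\frac{2z}{a\,t}\Big)^2\,.
\]
The function $\varphi$ is continuous with $\int_0^\infty\varphi=(a+1)\,t_0$, while $\psi$ jumps up at $t_0$ by $J=\frac{a+1}{a^2t_0}$. Replace $\psi$ on $[t_0,t_0+\delta]$ by the linear function that makes it continuous. On this interval we then have $Q_t(x,z)\ge(J/\delta-C)\,z^2$, so Proposition \ref{p:int} applies for small $\delta$. By the coarea formula, the interval contributes at least
\[
\Big(\frac J\delta-C\Big)\int_{t_0}^{t_0+\delta}w(t)\,dt\,,\qquad\text{where }w(t)=\int_{u=t}|\nabla u|^2\,.
\]
The function $w$ is lower semicontinuous. Indeed, it is the supremum of the continuous functions $\int_{u=t}f\,|\nabla u|^2$, over continuous $0\le f\le1$ with compact support in $\{\nabla u\ne0\}$. Letting $\delta\to0$ gives
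\begin{multline*}
J\,w(t_0)+\int_{\nabla u\ne0}\varphi(u)\left(W+\frac{2a+1}{4}\Big(H-\frac{2|\nabla u|}{a\,u}\Big)^2\right)|\nabla u|\\
\le4\pi\,(N+m)\,(a+1)\,t_0\,.
\end{multline*}
Divide by $(a+1)\,t_0$. The proposition follows from $\frac{a}{a+1}=\frac{3-p}{2}$ and
\[
\frac{|\nabla u|}{a\,u}=\frac{|\nabla b|}{b}\,,\qquad\frac{w(t_0)}{a^2\,t_0^2}=A_1(r)\,,\qquad\frac{u\,\varphi(u)}{t_0}=\min\Big\{\frac br,\frac{r^a}{b^a}\Big\}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The inequality is contained in Proposition \ref{p:gap}, and it is an equality on $\RR^3$. Conversely, suppose that equality holds for some $r$. Then everywhere on $\{\nabla b\ne0\}$
\[
\mathring{\II}=0\,,\qquad\nabla^T|\nabla b|=0\,,\qquad H=2\,|\nabla b|/b\,.
\]
In terms of $b$, the $p$-harmonic equation for $u$ is
\[
(p-1)\,\Big\langle\nabla\log|\nabla b|,\frac{\nabla b}{|\nabla b|}\Big\rangle=\frac{2\,|\nabla b|}{b}-H\,.
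\]
Hence $|\nabla b|$ is locally constant where it is nonzero. It is continuous on the connected set $M\setminus\{o\}$ and tends to one at $o$, so $|\nabla b|\equiv1$. The three identities now give $\Hess_{b^2}=2g$. Along the flow of $-\nabla b$, the function $b$ decreases at unit rate, so by completeness every flow line reaches $o$. Thus $b$ is the distance to $o$. Integrating $\Hess_{b^2}=2g$ along radial geodesics gives $g=db^2+b^2g_{\Sp^2}$.
\end{proof}

\subsection{The average of the scalar curvature}

\begin{proof}[Proof of the inequality in Corollary \ref{c:S}]
Here $a=1$, and by scaling we can take $r=1$. Define continuous weights by
\[
(\varphi,\psi)=
\begin{cases}
\Big(\dfrac1{(3-2t)^2}\,,\ \dfrac{8t-9}{t\,(3-2t)^3}\Big)&\text{for }t\le1\,,\\[3mm]
\big(t^{-2}\,,\ -t^{-3}\big)&\text{for }t\ge1\,.
\end{cases}
\]
Differentiating shows that $Q_t(x,z)=\frac34\,\varphi\,(x-\lambda z)^2$, where $\lambda=\frac{2\,(3-4t)}{t\,(3-2t)}$ for $t<1$ and $\lambda=\frac2t$ for $t>1$. Moreover, $\int_0^\infty\varphi=\frac13+1$. Since $W\ge S/2$ and $\varphi(u)\,|\nabla u|=|\nabla b|$ on $\{b\le1\}$, Proposition \ref{p:int} gives
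\[
\int_0^1\int_{b=s}S=\int_{b\le1}S\,|\nabla b|\le\frac{32\pi}{3}\,(N+m)\,.\qedhere
\]
\end{proof}

\section{Examples}

In this section $p=2$. A positive Green's function that tends to zero at infinity is minimal, by the maximum principle; this identifies $u$ in each example.

\subsection{The constant $32\pi/3$}

Given a positive function $y(t)$, consider
\begin{equation}\label{e:rot}
g=y^{-4}\,dt^2+y^{-2}\,g_{\Sp^2}\,.
\end{equation}
The function $t$ is harmonic with flux $4\pi$, and the integral of $S$ over a level set of $t$ is $8\pi\,\Theta(t)$, where
\begin{equation}\label{e:Theta}
\Theta=2\,y\,y''+1-(y')^2\,.
\end{equation}
If $y'=1$ for large $t$, then $g$ closes up with a flat ball centered at $t=\infty$. A simple zero of $y$ is a complete end.

\begin{proof}[Proof of sharpness in Corollary \ref{c:S}]
Let $y=t/3$ on $[1+\delta,\Lambda]$, so that $\Theta=8/9$ there. For $t\ge\Lambda$, let $y$ be convex with slope increasing to $1$ in finite time; then $\Theta\ge0$. Extend $\Theta\ge0$ smoothly to the left so that it vanishes for $t\le1$ and $\int_1^{1+\delta}\Theta=4/9$. Solve \eqref{e:Theta} backwards for $y$. As $\delta\to0$, we have $y(1)\to\frac13$ and $y'(1)\to-\frac13$.

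For $t\le1$, differentiating \eqref{e:Theta} shows that $y$ is a quadratic polynomial, and this polynomial converges to $t-\frac23t^2$. It therefore has a simple zero $t_\delta\to0$. We obtain a complete metric on $\RR^3$ with $S\ge0$ and $u=t-t_\delta$. For $r=(1-t_\delta)^{-1}$,
\[
r^{-1}\int_0^r\int_{b=s}S\ge8\pi\,(1-t_\delta)\int_1^\Lambda\frac{\Theta\,dt}{(t-t_\delta)^2}\,.
\]
As $\delta\to0$ and $\Lambda\to\infty$, the right side tends to $8\pi\,(\frac49+\frac89)=\frac{32\pi}{3}$.
\end{proof}

\subsection{Ends and handles}

\begin{proof}[Proof of (1) in Theorem \ref{t:sharp}]
Let $Z_0,\dots,Z_N$ be three-spheres with balls removed: $N+m$ balls from $Z_0$, $m+1$ from $Z_1$, and one from each of the others. By \cite{GL}, they have metrics of positive scalar curvature that are unit round cylinders near the boundary. Join $Z_0$ to the other pieces by $N+m$ cylinders $[-L,L]\times\Sp^2$, with coordinate $x$ and with $Z_0$ at $x=-L$. This gives a closed manifold $(Z,\bar g)$ with scalar curvature $\bar S>0$.

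Fix interior points $o\in Z_0$ and $q_i\in Z_i$ for $i\ge1$. Let $\Gamma_q>0$ solve $(-\bar\Delta+\bar S/8)\,\Gamma_q=4\pi\delta_q$, and set $U=\sum_i\Gamma_{q_i}$. The metric $g=U^4\bar g$ on $M=Z\setminus\{q_1,\dots,q_N\}$ is scalar flat, with $N$ asymptotically flat ends and $m$ handles. Its Green's function $u$ is a constant multiple of $\Gamma_o/U$. Since $A_1(r)=\int_{b=r}|\nabla\log u|^2$ is conformally invariant, we can compute it in $\bar g$.

On $\partial Z_0$, the function $\Gamma_o$ lies between two positive constants independent of $L$. The lower bound follows by comparison with the Dirichlet Green's function of a fixed neighborhood of $Z_0$. The upper bound follows from $\int_Z\bar S\,\Gamma_o=32\pi$ and the Harnack inequality. The operator is $-\bar\Delta+\frac14$ on the cylinders, so the maximum principle gives
\[
c\,\frac{\sinh\frac{L-x}{2}}{\sinh L}\le\Gamma_o\le C\,\frac{\cosh\frac{L-x}2}{\cosh L}\,.
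\]
Here the upper barrier is extended by a constant over $Z_1,\dots,Z_N$. The same bounds hold for $U$ with $x$ replaced by $-x$.

Let $L\to\infty$ along a subsequence. On each cylinder, $e^{L/2}\,\Gamma_o$ converges smoothly on compact sets to a solution on $\RR\times\Sp^2$ lying between two positive multiples of $e^{-x/2}$. By separation of variables, the limit is itself such a multiple. Likewise, $e^{L/2}\,U$ converges to a positive multiple of $e^{x/2}$. Thus $\log(\Gamma_o/U)$ converges to a constant minus $x$. The level set $\{\Gamma_o=U\}$ therefore contains $N+m$ spheres, and the contribution of each to $A_1$ tends to $4\pi$.
\end{proof}

\subsection{Higher moments}

Call a pair $(f,h)$, consisting of a positive function and a metric on $\Sp^2$, \emph{admissible} if
\[
K_h-\frac{\Delta_hf}{f}>f^{-2}\,.
\]
This condition is preserved by the scaling $(f,h)\mapsto(\lambda f,\lambda^2h)$, so we can always \emph{normalize} to $\int f^{-1}\,dA_h=4\pi$.

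\begin{Lem}\label{l:cone}
If $(f,h)$ is admissible and normalized, then there is a complete metric on $\RR^3$ with $S\ge0$ and $u,|\nabla u|\to0$ at infinity, so that $A_\beta(r)=\int f^{-1-\beta}\,dA_h$ for all large $r$.
\end{Lem}

\begin{proof}
By uniformization, we can write $h=e^{2w}g_{\Sp^2}$. For the pair $(f^s,e^{2sw}g_{\Sp^2})$, the left side of the admissibility condition is $e^{-2sw}$ times
\[
1-s\,\Delta_{\Sp^2}(w+\log f)-s^2\,|\nabla_{\Sp^2}\log f|^2\,.
\]
This is concave in $s$ and positive at $s=0$ and $s=1$, hence positive on $[0,1]$. Multiplying $f^s$ by a large constant makes the whole path admissible, and at $s=1$ we can decrease this constant back to one. Normalize each pair along the resulting path. By Moser's theorem, \cite{Mo}, we can then pull back by diffeomorphisms so that the form $f^{-1}dA_h$ is constant along the path.

We obtain smooth admissible pairs $(f_s,h_s)$, $s\in\RR$, that are isometric to $(f,h)$ and independent of $s$ for $s\ge1$. For $s\le0$ they equal $(f_0,f_0\,g_{\Sp^2})$ with $f_0$ a constant, and admissibility gives $f_0>1$. On $\RR\times\Sp^2$, set
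\[
g=e^{2\tau}\,\big(f_{\delta\tau}^2\,d\tau^2+h_{\delta\tau}\big)\,.
\]
The formulas for a warped product and a conformal change give
\[
e^{2\tau}S=2\,\big(K_h-f^{-1}\Delta_hf-f^{-2}\big)+O(\delta)\,,
\]
where the right side is evaluated at $s=\delta\tau$ and the error is uniform. Thus $S>0$ for small $\delta$. Since $f_s^{-1}dA_{h_s}$ is independent of $s$, the function $t=e^{-\tau}$ is harmonic with flux $4\pi$. For $\tau\le0$, the metric has the form \eqref{e:rot} with $y=t/\sqrt{f_0}$. Bending $y$ convexly to slope one for large $t$ closes up the metric with $S\ge0$. Then $u=t$, $b=e^\tau$, and $|\nabla b|=1/f$ for large $\tau$, giving the lemma.
\end{proof}

\begin{proof}[Proof of (2) in Theorem \ref{t:sharp}]
Fix $0<\gamma<\frac{\beta-1}{\beta+1}$. For $h=dx^2+j(x)^2\,d\vartheta^2$ and $f=f(x)$, put
\[
\mathcal K=K_h-\frac{\Delta_hf}{f}=-\frac{j''}{j}-\frac{f''}{f}-\frac{j'f'}{jf}\,.
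\]
The model $f=x^{1-\gamma^2}$, $j=x^\gamma$ has $\mathcal K=\gamma^3(1-\gamma)\,x^{-2}>0$.

The model can be capped off on either side of $x=1$ with $\mathcal K>0$. To see this, modify $f$ and $\mathcal K$ on that side so that they become positive constants within a short distance, keeping $\mathcal K$ positive and keeping $\mathcal K$ and $f'/f$ bounded. Recover $j$ from the linear equation
\[
(jf)''-\frac{f'}{f}\,(jf)'+\Big(\frac{(f')^2}{f^2}+\mathcal K\Big)\,jf=0\,.
\]
The coefficients are bounded, so $j$ stays positive over this short distance. After that, $j$ is a sine function and closes up at a cone point.

Now take the model on $[1,L]$. Attach the left cap at $x=1$, and attach the right cap, dilated by $L$, at $x=L$; this is possible because the model is homogeneous. The slopes of $j$ at the two tips are bounded independently of $L$. Multiplying $j$ by a small fixed constant leaves $\mathcal K$ unchanged and makes both cone angles less than $2\pi$. Since $f$ is constant near the tips, we can round them off while keeping a lower bound for $\mathcal K$ of half its value there.

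The result is a smooth pair on $\Sp^2$ with $f^2\,\mathcal K\ge c\,L^{-2\gamma^2}$, where $c>0$ is independent of $L$. Hence $\tilde f=C\,L^{\gamma^2}f$ gives an admissible pair $(\tilde f,h)$ for a fixed $C$. Integrating over $[1,L]$ and $[1,2]$, respectively, we get
\[
\int\tilde f^{-1}\,dA_h\ge c\,L^{\gamma}\,,\qquad\int\tilde f^{-1-\beta}\,dA_h\ge c\,L^{-(1+\beta)\gamma^2}\,.
\]
Scaling the pair by $\lambda$ multiplies these integrals by $\lambda$ and $\lambda^{1-\beta}$. After normalizing, the second is therefore at least $c\,L^{(\beta-1)\gamma-(1+\beta)\gamma^2}$. This tends to infinity with $L$, and Lemma \ref{l:cone} completes the proof.
\end{proof}

\appendix

\section{Green's functions and elliptic estimates}\label{s:app}

We collect the standard facts used above. The first is the local regularity theory of \cite{D,T} in the interior and \cite{L} at the boundary.

\begin{enumerate}
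\item[(E)] Let $0\le\eps\le1$, and let $v$ be a bounded weak solution of
\[
\dv\big((|\nabla v|^2+\eps^2)^{\frac{p-2}{2}}\nabla v\big)=F\,,\qquad|F|\le C\,(1+|\nabla v|)^p\,,
\]
on a ball, or on a half-ball at a smooth boundary along which $v$ is constant. Then $v$ is bounded in $C^{1,\alpha}$ on the concentric ball or half-ball of half the radius. The bound and $\alpha>0$ depend only on $p$, $C$, $\sup|v|$ and the local geometry, and not on $\eps$.
\end{enumerate}

For the next two facts, see \cite{MRS,BMRSX}, and \cite{KV} for the Euclidean case.

\begin{enumerate}
\item[(G1)] The minimal positive $p$-Green's function $u$ is the increasing limit of the Dirichlet $p$-Green's functions $u_i$ of an exhaustion by smooth precompact domains $D_i$. On $M\setminus\{o\}$ it is $C^1$, and it is smooth where $\nabla u\ne0$.
\item[(G2)] At the pole, $|\nabla^l(u-d^{-a})|\,d^{\,a+l}\to0$ for $l=0,1,2$.
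\end{enumerate}

The cases $l=1,2$ of (G2) follow from the case $l=0$ by rescaling, (E) and Schauder estimates. By (G1) and the maximum principle, $u$ is bounded outside any neighborhood of $o$. Thus (G2) shows that, for large $T$, the set $B=\{u\ge T\}\cup\{o\}$ is a smooth ball with $\nabla u\ne0$ on $\partial B$, and
\begin{equation}\label{e:pole}
\int_{u=T}|H|\,|\nabla u|=O(T)\,,\qquad\int_{u=T}|\nabla u|^2=O(T^2)\,.
\end{equation}

Finally, let $P_i$ be $p$-harmonic on $D_i\setminus B$, equal to $T$ on $B$, and zero outside $D_i$. The comparison principle gives $u_i\le P_i\le u$ on $D_i\setminus B$, so $P_i\to u$ off $B$. The $p$-energies of the $P_i$ decrease with $i$. Consequently:

\begin{enumerate}
\item[(G3)] $\nabla u\in L^p(M\setminus B)$, and $\nabla P_i\to\nabla u$ weakly in $L^p(M\setminus B)$.
\end{enumerate}

\begin{thebibliography}{BMRSX}

\bibitem[AMMO]{AMMO} V. Agostiniani, C. Mantegazza, L. Mazzieri and F. Oronzio, \emph{Riemannian Penrose inequality via nonlinear potential theory}, arXiv:2205.11642.

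\bibitem[AMO]{AMO} V. Agostiniani, L. Mazzieri and F. Oronzio, \emph{A Green's function proof of the positive mass theorem}, Comm. Math. Phys. 405 (2024).

\bibitem[BMRSX]{BMRSX} L. Benatti, L. Mari, M. Rigoli, A. G. Setti and K. Xu, \emph{Proper solutions of the $1/H$-flow and the Green kernel of the $p$-Laplacian}, arXiv:2512.14591.

\bibitem[CCLT]{CCLT} P.-Y. Chan, J. Chu, M.-C. Lee and T.-Y. Tsang, \emph{Monotonicity of the $p$-Green functions}, arXiv:2202.13832.

\bibitem[CF]{CF} J. Chen and H. Fu, \emph{Harmonic functions and comparison geometry for noncompact 3-manifolds with nonnegative scalar curvature}, arXiv:2611.11331.

\bibitem[ChY]{ChY} S. Y. Cheng and S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem[C]{C} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012), 229--263.

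\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Gradient estimates for scalar curvature}, arXiv:2501.17947.

\bibitem[D]{D} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem[G]{G} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem[HKK]{HKK} S. Hirsch, D. Kazaras and M. Khuri, \emph{Spacetime harmonic functions and the mass of 3-dimensional asymptotically flat initial data for the Einstein equations}, J. Differential Geom. 122 (2022), 223--258.

\bibitem[HKKZ]{HKKZ} S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, \emph{Rigid comparison geometry for Riemannian bands and open incomplete manifolds}, arXiv:2209.12857.

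\bibitem[KV]{KV} S. Kichenassamy and L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. 275 (1986), 599--615.

\bibitem[LL]{LL} J. Leray and J.-L. Lions, \emph{Quelques r\'esultats de Vi\v{s}ik sur les probl\`emes elliptiques non lin\'eaires par les m\'ethodes de Minty--Browder}, Bull. Soc. Math. France 93 (1965), 97--107.

\bibitem[L]{L} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem[MRS]{MRS} L. Mari, M. Rigoli and A. G. Setti, \emph{On the $1/H$-flow by $p$-Laplace approximation: new estimates via fake distances under Ricci lower bounds}, arXiv:1905.00216.

\bibitem[Mi]{Mi} P. Miao, \emph{Monotonicity of harmonic functions on $3$-manifolds with an asymptotically flat end}, arXiv:2512.17222.

\bibitem[Mo]{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

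\bibitem[MW1]{MW1} O. Munteanu and J. Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. (2023), 2215--2242.

\bibitem[MW2]{MW2} O. Munteanu and J. Wang, \emph{Bottom spectrum and parabolicity of 3-manifolds with scalar curvature lower bound}, arXiv:2607.06508.

\bibitem[O]{O} F. Oronzio, \emph{Area, volume and capacity in non-compact $3$-manifolds with non-negative scalar curvature}, arXiv:2504.04093.

\bibitem[St]{St} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022), 259--269.

\bibitem[T]{T} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem[XYZ]{XYZ} C. Xia, J. Yin and X. Zhou, \emph{New monotonicity for $p$-capacitary functions in $3$-manifolds with nonnegative scalar curvature}, arXiv:2306.00744.

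\bibitem[YaZ]{YaZ} Z. Yan and X. Zhu, \emph{Topology of 3-manifolds with nonnegative scalar curvature and positive harmonic functions}, arXiv:2604.08285.

\bibitem[YoZ]{YoZ} J. You and H. Zhang, \emph{Topological rigidity of contractible 3-manifolds and handlebody interiors under nonnegative scalar curvature}, arXiv:2607.25015.

\end{thebibliography}

\end{document}
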